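\documentclass[a4paper]{article}
\usepackage[left=25truemm,right=25truemm,top=30truemm,bottom=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\idx}{\operatorname{idx}}
\newcommand{\Idx}{\operatorname{Idx}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Tr}{\operatorname{Tr}}
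\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Lattice Isometries and Gauss Sums:\\
A Short Proof of the Bayer-Fluckiger--Takada Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Bayer-Fluckiger and Takada
that decides which characteristic polynomials and indices belong to semisimple
isometries of even unimodular lattices. Both determinants are treated at once.
We express the local conditions by signs of Gauss sums, and the theorem becomes
a parity count on a graph. As applications, we obtain a closed formula for the
obstruction and recover Takada's theorem on Salem numbers of degree $20$ and
nonprojective K3 surfaces.
\end{abstract}

\section{Introduction}
Fix non-negative integers $r,s$ with $r\equiv s \bmod 8$, so that even
unimodular lattices of signature $(r,s)$ exist. What are the characteristic
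polynomials of their isometries? This question is due to Gross and McMullen
\cite{GM02}. A monic polynomial $F$ with $F(0)\neq0$ is called
\textit{$*$-symmetric} if it equals $F^*(X):=F(0)^{-1}X^{\deg F}F(X^{-1})$.
The characteristic polynomial $F$ of such an isometry is $*$-symmetric of degree
$2n=r+s$. If $m(F)$ counts its roots outside the closed unit disk, with
multiplicity, then
\begin{gather}
\text{$r,s\geq m(F)$, and $r\equiv s\equiv m(F)\bmod 2$ when $F(1)F(-1)\neq0$;}
\tag{Sign}\label{eq:Sign}\\
\text{each of $|F(1)|$, $|F(-1)|$, $(-1)^nF(1)F(-1)$ is a square.}
\tag{Square}\label{eq:Square}
\end{gather}
Bayer-Fluckiger and Taelman \cite{BT20} proved the converse for powers of an
irreducible polynomial.

In general there is a local-global obstruction. It depends on $F$ and on an
\textit{index map} $\iota\in\Idx_{r,s}(F)$, which prescribes how the signature
is distributed among the real factors of $F$ (see \S\ref{ss:real}). An isometry
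with these two invariants is called an \textit{$(F,\iota)$-isometry}. The
obstruction is a homomorphism $\ob:\Omega\to\bZ/2\bZ$ on a finite group,
recalled in \S\ref{ss:ob}. The following theorem was proved by Bayer-Fluckiger
\cite{Ba24,Ba21,Ba22} for $F(0)=1$, and by Takada \cite[Theorem 1.1]{Ta23} in
the form stated here.

\begin{theorem}\label{th:main}
Suppose that $F\in\bZ[X]$ is $*$-symmetric of degree $r+s$ and satisfies
\eqref{eq:Sign} and \eqref{eq:Square}, and that $\iota\in\Idx_{r,s}(F)$.
Some even unimodular lattice of signature $(r,s)$ admits a semisimple
$(F,\iota)$-isometry if and only if $\ob=0$.
\end{theorem}

Our purpose is to give a simpler proof, which also shows that $\ob$ is well
defined. The earlier proofs compute residues in equivariant Witt groups,
separately for unramified, ramified non-dyadic and ramified dyadic quadratic
extensions. They then construct local solutions, with a long case analysis at
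$2$, and determine how the Hasse-Witt invariants of these solutions can vary.
The later articles \cite{Ta24,BMS26} build on the same method.

We use none of these steps. A $p$-adic space with an isometry decomposes
according to the factors of $F$ modulo $p$, and we show that the local problem
asks exactly that each piece have Gauss sum $1$ (Theorem \ref{th:local}). Now
start from a rational inner product with the right index and the right
determinants on the eigenspaces for $\pm1$. By Milgram's formula, an even number
of its pieces have Gauss sum $-1$. These signs can be moved along the edges of
a graph, and $\ob$ records the parity of their number in each connected
component. The results we quote are classical facts about quadratic forms:
Wall's formula for the spinor norm, three properties of Gauss sums, and the
existence of forms and of Hilbert symbols with given local invariants.

Several ingredients come from the earlier work. Varying the inner product on a
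fixed module by twisting trace forms, and passing to a maximal stable lattice,
are taken from \cite{BT20}. So is the reflection argument at the prime $2$
(\cite[Theorem 8.1]{BT20}, adapted in \cite[\S4.2]{Ta23}). That a twist changes
the Hasse-Witt invariant goes back to Milnor \cite{Mi69}, and correcting
invariants along chains of factors is an idea of Bayer-Fluckiger, also used in
\cite[\S6]{Ta23}. What we add is the criterion by Gauss sums and the resulting
description of the obstruction.

This description gives a closed formula for $\ob$ in all cases
(Proposition \ref{prop:formula}). Takada \cite{Ta24} computes $\ob$ by
comparison with an auxiliary index map, which he constructs when $F$ has no
simple root at $\pm1$ or is a product of cyclotomic polynomials. We also obtain
short proofs of the two applications in \cite{Ta23}. The first is proved there
when $F$ has no simple root at $\pm1$, and is expected there to hold in general.

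\begin{theorem}\label{th:nn}
Every $*$-symmetric $F\in\bZ[X]$ of degree $2n$ satisfying \eqref{eq:Square} is
the characteristic polynomial of a semisimple isometry of an even unimodular
lattice of signature $(n,n)$.
\end{theorem}

The second concerns \textit{Salem numbers}: algebraic integers $\lambda>1$
conjugate to $\lambda^{-1}$ whose other conjugates have absolute value $1$.
By McMullen \cite{Mc02}, a positive entropy of a K3 surface automorphism is the
logarithm of such a number.

\begin{theorem}[{\cite[Theorem 1.3]{Ta23}}]\label{th:K3}
For every Salem number $\lambda$ of degree $20$, some nonprojective K3 surface
has an automorphism of topological entropy $\log\lambda$.
\end{theorem}

The article is arranged in the following way. Classical material is collected
in \S\ref{sec:IP} and \S\ref{sec:UL}, and the local criterion is proved in
\S\ref{sec:local}. In \S\ref{sec:LGP} we introduce the graph and move signs
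along it. Theorems \ref{th:main} and \ref{th:nn} are proved in \S\ref{sec:LGO},
and Theorem \ref{th:K3} in \S\ref{sec:K3}.

\section{Inner products and isometries}\label{sec:IP}
Let $V$ be a finite dimensional vector space over a field $K$ of characteristic
$0$, with an \textit{inner product} (a nondegenerate symmetric bilinear form)
$b$. We put $q(x):=b(x,x)/2$ and regard $\det V$ as an element of
$K^\times/K^{\times2}$. The line with Gram matrix $(a)$ is written $\la a\ra$.
Factors of polynomials are always monic.

\subsection{Isometries}
Let $t$ be a semisimple isometry of $V$ with characteristic polynomial $F$, and
put $V^\phi:=\ker\phi(t)$ for each irreducible factor $\phi$ of $F$. We call $V$
\textit{split} if it is the direct sum of two $t$-stable totally isotropic
subspaces, possibly zero. The adjoint of $t$ is $t^{-1}$, so $V^\phi$ is
orthogonal to $V^\psi$ unless $\psi=\phi^*$. Hence we have an orthogonal sum
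\begin{equation}\label{eq:primary}
V=\bigoplus_{\phi=\phi^*}V^\phi\oplus(\text{a split space}).
\end{equation}
Write $V^\pm:=\ker(t\mp1)$, $n_\pm:=\dim V^\pm$ and
$F=(X-1)^{n_+}(X+1)^{n_-}F_{12}$. The degree of $F_{12}$ is even, as its roots
come in pairs $z\neq z^{-1}$.

\subsection{Spinor norms}
The \textit{spinor norm} $\sn:\rO(V)\to K^\times/K^{\times2}$ is the
homomorphism that sends the reflection in a vector $e$ to $q(e)$. It is
multiplicative over orthogonal sums, and
\begin{equation}\label{eq:det}
\sn(t)\sn(-t)=\sn(-1)=2^{\dim V}\det V .
\end{equation}
For any $t\in\rO(V)$, semisimple or not, the rule $[(1-t)x,y]_t:=b(x,y)$ defines
a nondegenerate bilinear form on $(1-t)V$ with $[y,y]_t=q(y)$.
\textit{Wall's formula} says that its determinant is $\sn(t)$; see \cite{Ha79}
or \cite[Chapter 11]{Tay92}. For semisimple $t$ it gives the formula of
Zassenhaus \cite{Za62}:
\begin{equation}\label{eq:Za}
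\sn(\mp t)=2^{n_\pm}F_{12}(\pm1)\det V^\pm .
\end{equation}
Indeed, on $V^+$ and $V^-$ this is \eqref{eq:det}. On their orthogonal
complement $W$ we have $[x,y]_{\pm t}=b((1\mp t)^{-1}x,y)$, so
$\sn(\pm t|_W)=F_{12}(\pm1)\det W$, and we multiply by $\sn(-1|_W)=\det W$.

\subsection{Inner product spaces over $\bR$}\label{ss:real}
A real space $V$ of signature $(r,s)$ has \textit{index} $\idx V:=r-s$. The
\textit{index of $t$} is the function $\phi\mapsto\idx V^\phi$ on the
$*$-symmetric irreducible factors of $F$ in $\bR[X]$. These are the irreducible
factors whose roots lie on the unit circle. Let $d_\phi$ be $\deg\phi$ times the
multiplicity of $\phi$ in $F$. For a $*$-symmetric $F$ of degree $r+s$, the set
$\Idx_{r,s}(F)$ consists of the integer-valued functions $\iota$ on these
factors such that
\begin{equation}\label{eq:idx}
|\iota(\phi)|\leq d_\phi,\qquad \iota(\phi)\equiv d_\phi \bmod 2\deg\phi
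\end{equation}
and $\sum_\phi\iota(\phi)=r-s$. For such $\iota$, the numbers $r$ and $s$ equal
$m(F)+\sum_\phi(d_\phi\pm\iota(\phi))/2$. Thus \eqref{eq:Sign} follows from the
existence of $\iota$, and we will not need it again.

\section{Unimodular lattices and Gauss sums}\label{sec:UL}

\subsection{Lattices}
Let $R$ be $\bZ$ or $\bZ_p$, and $V$ an inner product space over its field of
fractions. A \textit{lattice} $L$ in $V$ is a finitely generated $R$-submodule
spanning $V$, and $L^\vee:=\{x\in V\mid b(x,L)\subset R\}$. It is
\textit{integral} if $L\subset L^\vee$, \textit{unimodular} if $L=L^\vee$, and
\textit{even} if $q(L)\subset R$. The next lemma is known
(cf.~\cite[Proposition 8.6]{BT20} and \cite[\S4.2]{Ta23}); we prove it by the
familiar device of an alternating form on a finite group.

\begin{lemma}\label{lem:sn}
If an isometry $t$ preserves an even unimodular $\bZ_p$-lattice $\Lambda$, then
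$\sn(t)$ has even valuation.
\end{lemma}
\begin{proof}
Put $U=(1-t)V$, $N=\Lambda\cap U$ and $N'=(1-t)\Lambda\subset N$. Since $N$ is a
direct summand of the unimodular lattice $\Lambda$, the linear forms $N\to\bZ_p$
are exactly the maps $b(x,\cdot)$ with $x\in\Lambda$. Hence
$N'=\{z\in U\mid [z,N]_t\subset\bZ_p\}$. By Wall's formula, the valuation of
$\sn(t)$ has the parity of the length of $N/N'$. As $[y,y]_t=q(y)\in\bZ_p$ for
$y\in N$, the form $[\,,\,]_t$ induces a nondegenerate alternating form on
$N/N'$ with values in $\bQ_p/\bZ_p$. A finite abelian group with such a form has
square order.
\end{proof}

\subsection{Gauss sums}
Let $V$ be an inner product space over $\bQ_p$, and $L$ an even lattice in $V$.
Identifying $\bQ_p/\bZ_p$ with $\bZ[1/p]/\bZ$, we define the \textit{Gauss sum}
(or Weil index)
\[
\gamma(V):=|L^\vee/L|^{-1/2}\sum_{x\in L^\vee/L}\exp(2\pi i\,q(x)).
\]
We use the following classical facts; see \cite[nos.~24--30]{We64}, and
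\cite[Appendix 4]{MH73} for (G3).
\begin{itemize}
\item[(G1)] $\gamma(V)$ is a root of unity independent of $L$. In particular,
$\gamma$ is multiplicative over orthogonal sums, and $\gamma(V)=1$ if $V$
contains an even unimodular lattice.
\item[(G2)] Let $Q,Q'$ be nondegenerate quadratic forms of the same dimension
and determinant over a finite extension $K$ of $\bQ_p$. If they are not
isomorphic, that is, if their Hasse-Witt invariants differ, then
$\Tr_{K/\bQ_p}\circ\, Q$ and $\Tr_{K/\bQ_p}\circ\, Q'$ have opposite Gauss sums.
\item[(G3)] (Milgram's formula) For an inner product space $V$ over $\bQ$ we
have $\prod_p\gamma(V\otimes\bQ_p)=\exp(2\pi i\idx(V\otimes\bR)/8)$.
\end{itemize}
Here (G2) restates Weil's theorem that his index, for any nontrivial additive
character of $K$, is $-1$ on the norm form of the quaternion division algebra.
That form is Witt equivalent to $Q\oplus(-Q')$.

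\section{Local theory}\label{sec:local}
Let $V$ be an inner product space over $\bQ_p$, and $t$ a semisimple isometry
whose characteristic polynomial $F$ lies in $\bZ_p[X]$. As $F(0)=\pm1$, every
$t$-stable subspace contains a lattice $L$ with $tL=L$. A split space
$U\oplus U'$ therefore contains a $t$-stable even unimodular lattice, namely the
sum of such a lattice in $U$ and its dual in $U'$. In particular, split spaces
have Gauss sum $1$.

\begin{definition}
A \textit{block over $p$} is a pair $\fm=(p,h)$, where $h\in\bF_p[X]$ is
irreducible and $*$-symmetric. An irreducible factor $\phi\in\bZ_p[X]$ of $F$
\textit{belongs to} $\fm$ if $\phi\bmod p$ is a power of $h$. The sum of the
corresponding spaces $V^\phi$ is denoted by $V_\fm$.
\end{definition}

By Hensel's lemma, each irreducible factor of $F$ reduces to a power of a single
irreducible polynomial. So we have an orthogonal sum
\begin{equation}\label{eq:blocks}
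V=\bigoplus_{\fm}V_\fm\oplus(\text{a split space}).
\end{equation}
The characteristic polynomials of the summands are pairwise coprime modulo $p$.
Hence the projections lie in $\bZ_p[t]$, and every $t$-stable lattice decomposes
along \eqref{eq:blocks}.

\begin{theorem}\label{th:local}
Assume that $\dim V$ is even and that $\sn(t)$ and $\sn(-t)$ have even
valuation.
\begin{itemize}
\item[\textup{(i)}] $\sn(t|_{V_\fm})$, $\sn(-t|_{V_\fm})$ and $\det V_\fm$ have
even valuation for every block $\fm$ over $p$.
\item[\textup{(ii)}] $\gamma(V_\fm)=\pm1$ if $\fm\neq(2,X-1)$.
\item[\textup{(iii)}] $V$ contains a $t$-stable even unimodular lattice if and
only if $\gamma(V_\fm)=1$ for every block $\fm$ over $p$.
\end{itemize}
\end{theorem}
\begin{proof}
On each summand of \eqref{eq:blocks} other than $V_{(p,X\mp1)}$, the
characteristic polynomial takes a unit value at $\pm1$, so the spinor norm of
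$\mp t$ has even valuation by \eqref{eq:Za}. By multiplicativity the same is
true on the remaining summand. If $p=2$ then every $V_\fm$ has even dimension,
because $V^+\oplus V^-$ has even dimension and lies in one summand. Thus
\eqref{eq:det} completes the proof of (i).

The `only if' part of (iii) follows from (G1), since stable lattices decompose.
It remains to fix $\fm=(p,h)$, prove (ii), and find a $t$-stable even unimodular
lattice in $V_\fm$ when $\gamma(V_\fm)=1$.

Let $\Lambda$ be maximal among the $t$-stable integral lattices in $V_\fm$. The
finite $\bZ_p[t]$-module $A:=\Lambda^\vee/\Lambda$ carries the nondegenerate
form $b\bmod\bZ_p$, which by maximality vanishes on no nonzero submodule. For
every submodule $A'$ we get $A'\cap A'^\perp=0$, and so $A=A'\oplus A'^\perp$.
Thus $A$ is semisimple. As $p$ and $h(t)$ act nilpotently, $A$ is a vector space
over $k:=\bF_p[X]/(h)$. It carries the $\bF_p$-valued form $pb$.
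\smallskip

\textit{Case I. $h\neq X\pm1$.}
Let $\tau\in k$ be the class of $X$, and $k_0$ the fixed field of the nontrivial
involution $\tau\mapsto\tau^{-1}$. The identity $\Tr_{k/\bF_p}(aB(x,y))=pb(ax,y)$
for $a\in k$ defines a hermitian form $B$ on $A$. It is anisotropic, so
$\dim_kA\leq1$ because the norm $k\to k_0$ is surjective. Moreover $1-t$ is
invertible on $\Lambda$ and $\Lambda^\vee$, and $q(x)=b((1-t)^{-1}x,x)$. Hence
$\Lambda$ is even, and on $A$ we have
\[
pq(x)=\Tr_{k/\bF_p}\bigl((1-\tau)^{-1}B(x,x)\bigr)=\Tr_{k_0/\bF_p}B(x,x),
\]
since $(1-\tau)^{-1}+(1-\tau^{-1})^{-1}=1$. If $A=0$ then $\Lambda$ is the
desired lattice and $\gamma(V_\fm)=1$. Otherwise there is a nontrivial additive
character $\chi$ of $k_0$ such that
\begin{equation}\label{eq:norm}
\gamma(V_\fm)=\frac1{|k_0|}\sum_{x\in k}\chi(\N_{k/k_0}x)
=\frac{1-(|k_0|+1)}{|k_0|}=-1,
\end{equation}
as each element of $k_0^\times$ is the norm of $|k_0|+1$ elements.
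\smallskip

\textit{Case II. $h=X\pm1$ and $p\neq2$.}
Here $\Lambda$ is even, and $A$ is an anisotropic space over $\bF_p$, of even
dimension by (i). Either $A=0$ and we are done, or $(A,pq)$ is the norm form of
$\bF_{p^2}/\bF_p$ and the computation \eqref{eq:norm} gives $\gamma(V_\fm)=-1$.
\smallskip

\textit{Case III. $\fm=(2,X-1)$.}
The map $A\to\bF_2$, $x\mapsto2b(x,x)$ is additive with trivial kernel, and
$\dim A$ is even by (i). So $\Lambda$ is unimodular, and we may assume that it
is not even. Then $L:=\{x\in\Lambda\mid q(x)\in\bZ_2\}$ is a $t$-stable even
sublattice of index $2$. Choose $e\in\Lambda\setminus L$ and
$c\in L^\vee\setminus\Lambda$. The classes of $L^\vee/L$ are $0,e,c,c+e$, and
$q(e)\equiv b(c,e)\equiv1/2\bmod\bZ_2$. Therefore $q(c+e)\equiv q(c)$ and
\[
\gamma(V_\fm)=\tfrac12\bigl(1-1+2\exp(2\pi i\,q(c))\bigr)=\exp(2\pi i\,q(c)).
\]
Suppose that $\gamma(V_\fm)=1$. Then $\Lambda':=L+\bZ_2c$ is even. It properly
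contains $L$, so it is unimodular. The isometry $t$ either fixes or exchanges
the classes $c$ and $c+e$. The reflection $\rho$ in $e$ preserves $\Lambda$ and
$L$ and exchanges these classes, because $b(e,e)$ and $2b(c,e)$ are units. If
$t$ exchanged them too, then $\rho t$ would preserve $\Lambda'$. But its spinor
norm $q(e)\sn(t|_{V_\fm})$ has odd valuation by (i), contrary to
Lemma \ref{lem:sn}. Hence $\Lambda'$ is $t$-stable.
\end{proof}

\section{Local-global principle}\label{sec:LGP}
Let $F$ and $\iota$ be as in Theorem \ref{th:main}. Let $M$ be a $\bQ$-vector
space with a semisimple automorphism $\alpha$ of characteristic polynomial $F$;
this pair is unique up to isomorphism. We write $I$ for the set of $*$-symmetric
irreducible factors of $F$ in $\bQ[X]$. A subscript $v$ denotes completion at a
place $v$ of $\bQ$. For $f\in I$ and a block $\fm$ over $p$, put
$M_\fm:=(M_p)_\fm$ and $M_\fm^f:=M_\fm\cap M_p^f$. Following \cite{Ta23}, set
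\[
D_\pm:=(-1)^{(n_\pm-\iota(X\mp1))/2}\,2^{n_\pm}|F_{12}(\pm1)|
\in\bQ^\times/\bQ^{\times2}.
\]
Note that $n_+\equiv n_-\bmod2$. If $n_\pm=0$ we read $\iota(X\mp1)=0$, and then
$D_\pm=1$ by \eqref{eq:Square}.

\begin{definition}
An inner product on $M$ or $M_v$ is \textit{admissible} if $\alpha$ is an
isometry and its eigenspaces for $\pm1$ have determinants $D_\pm$.
\end{definition}

For an admissible inner product, \eqref{eq:Za} shows that $\sn(\alpha)$ and
$\sn(-\alpha)$ are represented by $1$ or $-1$. So Theorem \ref{th:local} applies
at every prime. By \eqref{eq:det} and \eqref{eq:Za}, the determinants of $M_p^f$
and $M^f_\fm$ are the same for all admissible inner products. Since split spaces
have Gauss sum $1$, we also have
\begin{equation}\label{eq:products}
\gamma(M_\fm)=\prod_{f\in I}\gamma(M_\fm^f),\qquad
\gamma(M_p^f)=\prod_{\fm\text{ over }p}\gamma(M_\fm^f).
\end{equation}

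\subsection{A reference inner product}\label{ss:ref}
We construct an admissible inner product $b^\circ$ on $M$ for which $\alpha$ has
index $\iota$. If $n_\pm>0$, take on $M^\pm$ a diagonal form of index
$\iota(X\mp1)$ whose entries have absolute values
$2^{n_\pm}|F_{12}(\pm1)|,1,\dots,1$. For a pair of irreducible factors
$g\neq g^*$, identify $M^{g^*}$ with the dual of $M^g$ and take the resulting
split form on $M^g\oplus M^{g^*}$. Such factors have no root on the unit circle.

Let $f\in I\setminus\{X\pm1\}$ have multiplicity $n_f$. Put $E=\bQ[X]/(f)$, let
$K$ be the fixed field of $X\mapsto X^{-1}$, and write $E=K(\sqrt d)$. On
$M^f\cong E^{n_f}$ we take the $\alpha$-invariant form
\begin{equation}\label{eq:trace}
q(x)=\Tr_{K/\bQ}\Bigl(\sum_{j=1}^{n_f}a_j\N_{E/K}(x_j)\Bigr),
\qquad a_j\in K^\times .
\end{equation}
Then $M_v^f$ is the orthogonal sum of the spaces $E_w^{n_f}$, where $w$ runs
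over the places of $K$ above $v$ and $E_w=E\otimes_KK_w$. If $d$ is a square in
$K_w$, the summand is split. The other places $w$ correspond bijectively to the
$*$-symmetric irreducible factors $\phi$ of $f$ over $\bQ_v$, by
$E_w=\bQ_v[X]/(\phi)$. For $v=\infty$ such a summand has index
$2\sum_j\operatorname{sign}_w(a_j)$. By \eqref{eq:idx} and weak approximation,
we can choose the $a_j$ so that this equals $\iota(\phi)$ for every $\phi$.

\subsection{The graph of factors and blocks}
\begin{definition}\label{def:graph}
Let $\cG$ be the bipartite graph whose vertices are the elements of $I$ and the
blocks over all primes. We join $f\in I$ to a block $\fm$ over $p$ if
\begin{itemize}
\item[(a)] some $*$-symmetric irreducible factor of $f$ in $\bZ_p[X]$ belongs to
$\fm$; and
\item[(b)] in the case $f=X\mp1$, either $n_\pm\geq3$, or $n_\pm=2$ and
$D_\pm\neq-1$ in $\bQ_p^\times/\bQ_p^{\times2}$.
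\end{itemize}
\end{definition}

If (a) fails then $M_\fm^f$ is split by \eqref{eq:primary}. If only (b) fails
then it is a line or a hyperbolic plane, on which $\alpha=\pm1$. So for every
admissible inner product:
\begin{equation}\label{eq:nonedge}
\begin{split}
&\text{if $f$ and $\fm$ are not joined then $M_\fm^f$ is split,}\\
&\text{except that $M_\fm^f=\la D_\pm\ra$ when $f=X\mp1$, $n_\pm=1$ and
$\fm=(p,X\mp1)$.}
\end{split}
\end{equation}
Let $\Delta$ be the set of blocks $\fm$ with $\gamma(M_\fm,b^\circ)\neq1$.

\begin{lemma}\label{lem:Delta}
We have $\gamma(M_\fm,b^\circ)=-1$ for all $\fm\in\Delta$. The set $\Delta$ is
finite, has even cardinality, and contains no isolated vertex of $\cG$.
\end{lemma}
\begin{proof}
An $\alpha$-stable lattice in $M$ is even and unimodular at almost all primes,
so $\Delta$ is finite. By (G3) and $r\equiv s\bmod8$ we have
$\prod_\fm\gamma(M_\fm)=1$. All factors but one are $\pm1$ by
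Theorem \ref{th:local} (ii). Hence so is the last one, and $|\Delta|$ is even.

Let $\fm$ be an isolated block over $p$. By \eqref{eq:nonedge}, $M_\fm$ is the
orthogonal sum of a split space and at most two lines $\la D_\pm\ra$. On a line
$\la D_\pm\ra$ the isometry $\mp\alpha$ has spinor norm $2D_\pm$. It is trivial
on the other line, if there is one, and on the split space its spinor norm has
even valuation by Lemma \ref{lem:sn}. So Theorem \ref{th:local} (i) shows that
each line has the form $\la2u\ra$ with $u\in\bZ_p^\times$. If $p\neq2$, this
gives $\gamma(M_\fm)=1$. If $p=2$, there are no lines or two, as $\dim M_\fm$ is
even, and $\gamma(\la2u\ra)=(1\pm i)/\sqrt2$. A product of two such numbers is
never $-1$. In both cases $\fm\notin\Delta$.
\end{proof}

\subsection{Twisting along edges}
\begin{lemma}\label{lem:twist}
Let $\Sigma$ be a finite set of edges of $\cG$. There are admissible inner
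products $b_p$ on the spaces $M_p$ such that, for all $f\in I$ and all $\fm$
over $p$,
\[
\gamma(M_\fm^f,b_p)=
\begin{cases}
-\gamma(M_\fm^f,b^\circ)&\text{if $(f,\fm)\in\Sigma$,}\\
\phantom{-}\gamma(M_\fm^f,b^\circ)&\text{otherwise.}
\end{cases}
\]
If every $f\in I$ lies on an even number of edges of $\Sigma$, then the $b_p$
can be taken to be the localizations of one admissible inner product on $M$ for
which $\alpha$ has index $\iota$.
\end{lemma}
\begin{proof}
We modify $b^\circ$ on each $M^f$ separately. Let $f=X\mp1$. The edges of
$\Sigma$ at $f$ lie over distinct primes. At each of them, condition (b) ensures
that both Hasse-Witt invariants occur in dimension $n_\pm$ and determinant
$D_\pm$ \cite[Chapter IV, Proposition 6]{Se73}. We switch the invariant at these
primes and apply (G2). If their number is even, the product formula still holds,
so the new local forms come from a rational form of the same determinant and
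signature \cite[Chapter IV, Proposition 7]{Se73}.

Let $f\neq X\pm1$, and use the notation of \eqref{eq:trace}. For each edge
$(f,\fm)\in\Sigma$ choose one factor as in (a). These factors correspond to a
set $T$ of finite places of $K$ at which $d$ is not a square. At each $w\in T$,
multiply $a_1$ by an element $\mu_w\in K_w^\times$ that is not a norm from
$E_w$. The binary forms $a_1\N$ and $\mu_wa_1\N$ over $K_w$ have the same
determinant but represent different elements, so the Gauss sum changes sign by
(G2). If $|T|$ is even, there is $\mu\in K^\times$ whose Hilbert symbol
$(\mu,d)_w$ is $-1$ exactly for $w\in T$ \cite[71:19 and 71:19a]{OM73}. Replace
$a_1$ by $\mu a_1$. At every place outside $T$, finite or infinite, $\mu$ is a
norm, so the summand $E_w^{n_f}$ is unchanged up to isomorphism.
\end{proof}

\section{Local-global obstruction}\label{sec:LGO}
We keep the notation of \S\ref{sec:LGP}.

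\subsection{Obstruction group and obstruction map}\label{ss:ob}
We first recall the definitions of \cite[\S6]{Ta23}. Write
$\epsilon_v\in\bZ/2\bZ$ for the Hasse-Witt invariant over $\bQ_v$, and $b_v^f$
for the restriction of $b_v$ to $M_v^f$. Let $\cB$ be the set of families
$\beta=\{b_v\}_v$ of admissible inner products on the spaces $M_v$ such that
\begin{itemize}
\item each $(M_p,b_p)$ contains an $\alpha$-stable even unimodular lattice;
\item $\alpha$ has index $\iota$ with respect to $b_\infty$; and
\item $\epsilon_v(b_v^f)=0$ for almost all pairs $(v,f)$ with $f\in I$.
\end{itemize}
For distinct $f,g\in I$, let $\Pi_{f,g}$ be the set of primes $p$ such that $f$
and $g$ are joined to a common block over $p$. By Definition \ref{def:graph},
this is the set so denoted in \cite[\S6.1]{Ta23}. Let $C_\sim(I)$ be the group
of maps $c:I\to\bZ/2\bZ$ with $c(f)=c(g)$ whenever $\Pi_{f,g}\neq\emptyset$.
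The \textit{obstruction group} and the \textit{obstruction map} are
\[
\Omega:=C_\sim(I)/\{\text{constants}\},\qquad
\ob(c):=\sum_{f\in I}c(f)\sum_v\epsilon_v(b_v^f)\quad(\beta\in\cB).
\]

A \textit{class} is a nonempty set $H\subset I$ obtained by intersecting $I$
with a connected component of $\cG$; we denote that component by $\cG_H$. The
characteristic functions $\one_H$ of the classes form a basis of $C_\sim(I)$.
The remaining components of $\cG$ are isolated blocks, and do not meet $\Delta$.
As $|\Delta|$ is even, the next proposition shows that $\ob$ is well defined on
$\Omega$ and independent of $\beta$.

\begin{proposition}\label{prop:ob}
The set $\cB$ is nonempty. For every $\beta\in\cB$ and every class $H$,
\begin{equation}\label{eq:ob}
\ob(\one_H)=|\Delta\cap\cG_H|\bmod2 .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:Delta} we can choose one edge at each $\fm\in\Delta$. Applying
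Lemma \ref{lem:twist} to these edges gives $\gamma(M_\fm,b_p)=1$ for all $\fm$.
Together with $b^\circ_\infty$, the $b_p$ form an element of $\cB$: the lattices
exist by Theorem \ref{th:local}, and only finitely many Hasse-Witt invariants
have changed, by \eqref{eq:products} and (G2).

Now let $\beta\in\cB$ be arbitrary. By (G2) we can write
$\gamma(M_\fm^f,b_p)=(-1)^{x(f,\fm)}\gamma(M_\fm^f,b^\circ)$ with
$x(f,\fm)\in\bZ/2\bZ$. By \eqref{eq:nonedge}, $x$ is supported on the edges of
$\cG$. Since $\gamma(M_\fm,b_p)=1$, equations \eqref{eq:products} and (G2) give
\[
\sum_{f\in I}x(f,\fm)=\one_\Delta(\fm),\qquad
\sum_{\fm\text{ over }p}x(f,\fm)=\epsilon_p(b_p^f)-\epsilon_p(b_p^{\circ f}).
\]
Summing $x$ in two ways over the edges of $\cG_H$ that lie over $p$, we obtain
\[
\sum_{f\in H}\bigl(\epsilon_p(b_p^f)-\epsilon_p(b_p^{\circ f})\bigr)
=|\{\fm\in\Delta\cap\cG_H\mid\fm\text{ is over }p\}|\bmod 2.
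\]
The sum over all $p$ is \eqref{eq:ob}, because $b_\infty^f$ and
$b_\infty^{\circ f}$ have the same signature, and
$\sum_v\epsilon_v(b_v^{\circ f})=0$ by Hilbert reciprocity.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:main}}]
Suppose that an even unimodular lattice $\Lambda$ has a semisimple
$(F,\iota)$-isometry, and identify $\Lambda\otimes\bQ$ and this isometry with
$(M,\alpha)$. By Lemma \ref{lem:sn} at all primes, $\sn(\alpha)$ and
$\sn(-\alpha)$ are rational squares up to sign. By \eqref{eq:Za}, $\det M^\pm$
equals $D_\pm$ up to sign, and the signs agree because $M^\pm$ has index
$\iota(X\mp1)$. So the localizations of the inner product form an element of
$\cB$, and $\ob=0$ by Hilbert reciprocity.

Conversely, suppose that $\ob=0$. By \eqref{eq:ob}, every component of $\cG$
contains an even number of elements of $\Delta$. Join them in pairs by paths,
and let $\Sigma$ be the set of edges used an odd number of times. The vertices
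lying on an odd number of edges of $\Sigma$ are exactly those of $\Delta$. Hence
Lemma \ref{lem:twist} and \eqref{eq:products} give an admissible inner product
on $M$ for which $\alpha$ has index $\iota$ and $\gamma(M_\fm)=1$ for all $\fm$.
Its signature is $(r,s)$. By Theorem \ref{th:local}, each $M_p$ contains an
$\alpha$-stable even unimodular lattice $\Lambda_p$. For almost all $p$ we may
take $\Lambda_p$ to be the completion of one fixed $\alpha$-stable lattice in
$M$. Then $\bigcap_p(M\cap\Lambda_p)$ is a lattice with completions $\Lambda_p$,
so it is $\alpha$-stable, even and unimodular.
\end{proof}

\subsection{Applications}
If $n_\pm=1$ then $X\mp1$ is an isolated vertex of $\cG$. We call the class
$\{X\mp1\}$ \textit{exceptional} in this case; $\ob$ vanishes on it by
\eqref{eq:ob}. For a class $H$, let $\iota(H)$ be the sum of $\iota(\phi)$ over
the $*$-symmetric irreducible real factors $\phi$ of the members of $H$.

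\begin{proposition}\label{prop:formula}
For every class $H$ that is not exceptional,
\[
(-1)^{\ob(\one_H)}=\exp\bigl(2\pi i\,\iota(H)/8\bigr)
\prod\gamma(\la D_\pm\ra\otimes\bQ_p),
\]
where the product runs over the signs with $n_\pm=1$ and the primes $p$ with
$(p,X\mp1)\in\cG_H$. In particular, if $n_+\neq1$ and $n_-\neq1$, then every
$\iota(H)$ is divisible by $4$, and $\ob=0$ if and only if every $\iota(H)$ is
divisible by $8$.
\end{proposition}
\begin{proof}
The left-hand side is $\prod_{\fm\in\cG_H}\gamma(M_\fm,b^\circ)$. Expand the
factors over a prime $p$ by \eqref{eq:products}, and use \eqref{eq:nonedge}.
Each $f\in H$ contributes $\gamma(M_p^f)$, since $M_\fm^f$ is split for
$\fm\notin\cG_H$. The elements $f\notin H$ contribute only the Gauss sums of the
lines in the statement. Now multiply over $p$ and apply (G3) to
$\bigoplus_{f\in H}M^f$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:nn}}]
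Suppose first that $n_+$ and $n_-$ are even. Start with $\iota(\phi)=d_\phi$,
and write $F(X)=X^n\Phi(X+X^{-1})$. If $F(1)F(-1)\neq0$ then
$\Phi(2)\Phi(-2)>0$ by \eqref{eq:Square}. So $\Phi$ has an even number of roots
in $(-2,2)$, and $4$ divides $\sum_\phi\iota(\phi)$. If $F(\pm1)=0$, we get the
same divisibility by lowering $\iota(X\mp1)$ by $2$ if necessary.

All values of $\iota$ are even. Therefore subtracting $4$ from a positive value,
or adding $4$ to a negative one, preserves \eqref{eq:idx}. Such moves bring the
total to $0$, which gives $\iota\in\Idx_{n,n}(F)$. By
Proposition \ref{prop:formula}, each $\iota(H)$ is divisible by $4$, so further
moves make each $\iota(H)$ zero. The moves change neither $D_\pm$ nor $\cG$.
Hence $\ob=0$ for the final index map, and Theorem \ref{th:main} applies.

If $n_+$ and $n_-$ are odd, the classical trace form of a monogenic ring
suffices. Write $F=GPP^*$, where $G$ is the product of the $f\in I$ of odd
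multiplicity, and put $2l=\deg G$. The factor $PP^*$ is realized with index $0$
on $L\oplus\operatorname{Hom}(L,\bZ)$, where $L$ is the sum of the modules
$\bZ[X]/(g)$ over the irreducible factors $g$ of $P$, with multiplicity. On
$\bZ[X]/(G)$ put
\[
b(x,y):=\sum_{G(z)=0}\frac{z^{l-1}}{G'(z)}\,x(z)\,y(z^{-1}).
\]
Multiplication by $X$ is a semisimple isometry. Differentiating
$G(X)=-X^{2l}G(X^{-1})$ shows that $z^{l-1}/G'(z)$ is invariant under
$z\mapsto z^{-1}$, so $b$ is symmetric. By Euler's identities, the integer
$\sum_zz^j/G'(z)$ is $0$ for $0\leq j\leq 2l-2$ and $1$ for $j=2l-1$. Thus the
matrix of $b$ between the bases $(X^i)$ and $(X^{l-1-j})$, $0\le i,j<2l$, has
determinant $\pm1$, and $b(X^i,X^j)=0$ for $|i-j|<l$. So $b$ is unimodular,
even, and of signature $(l,l)$.
\end{proof}

\section{Automorphisms of K3 surfaces}\label{sec:K3}

\subsection{Lifting}
Let $\Lambda$ be an even unimodular lattice of signature $(3,19)$, and let
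$\omega\in\Lambda\otimes\bC$ satisfy $b(\omega,\omega)=0$ and
$b(\omega,\bar\omega)>0$. We use three standard facts
\cite[Chapters 7 and 8]{Hu16}.
\begin{itemize}
\item There is a K3 surface $\cX$ with $H^2(\cX,\bZ)=\Lambda$ and
$H^{2,0}(\cX)=\bC\omega$. Its Picard lattice is $P=\Lambda\cap\omega^\perp$.
\item The classes of square $-2$ in $P$ cut the positive cone in
$H^{1,1}(\cX,\bR)$ into chambers, one of which is the K\"ahler cone. The group
$W$ generated by their reflections permutes the chambers transitively.
\item An isometry of $\Lambda$ preserving $\bC\omega$ and the K\"ahler cone is
induced by an automorphism of $\cX$.
\end{itemize}

\subsection{Entropy}
The entropy of an automorphism of $\cX$ is the logarithm of its spectral radius
on $H^2(\cX,\bC)$; see \cite{Mc02}. The passage from an isometry to an
automorphism below is the usual one, as in \cite{Mc11} and \cite[\S7]{Ta23}.

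\begin{proof}[Proof of Theorem \textup{\ref{th:K3}}]
Let $S$ be the minimal polynomial of $\lambda$, and $F=(X-1)(X+1)S$. Fix a root
$\delta$ of $S$ on the unit circle. Let $\iota$ be $2$ on
$(X-\delta)(X-\bar\delta)$, $-2$ on the other eight irreducible real quadratic
factors of $S$, and $-1$ on $X\pm1$. Then $\iota\in\Idx_{3,19}(F)$, and
\eqref{eq:Square} holds as $F(\pm1)=0$. The two exceptional classes generate
$\Omega$, so $\ob=0$. Theorem \ref{th:main} gives an $(F,\iota)$-isometry $t$ of
a lattice $\Lambda$ as above.

An eigenvector $\omega$ for $\delta$ is isotropic, and $b(\omega,\bar\omega)>0$
by the choice of $\iota$. Let $\cX$ be the corresponding K3 surface. Since $S$
is irreducible, the $t$-stable space $P\otimes\bQ$ equals $\ker(t^2-1)$. It is
negative definite, so $\cX$ is nonprojective. The isometry $t$ has an isotropic
eigenvector in $H^{1,1}(\cX,\bR)$ with eigenvalue $\lambda>0$, and hence
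preserves the positive cone. Choose $w\in W$ such that $wt$ preserves the
K\"ahler cone. Then $wt$ is induced by an automorphism of $\cX$. It agrees with
$t$ on $P^\perp$ and has finite order on $P$, so the entropy is $\log\lambda$.
\end{proof}

\begin{thebibliography}{BMS26}

\bibitem[Ba21]{Ba21}
E.~Bayer-Fluckiger,
\textit{Isometries of lattices and automorphisms of K3 surfaces.}
arXiv:2107.07583.

\bibitem[Ba22]{Ba22}
E.~Bayer-Fluckiger,
\textit{Automorphisms of K3 surfaces, signatures, and isometries of lattices.}
arXiv:2209.06698.

\bibitem[Ba24]{Ba24}
E.~Bayer-Fluckiger,
\textit{Isometries of lattices and Hasse principles.}
J. Eur. Math. Soc. \textbf{26} (2024), 3365--3428.

\bibitem[BMS26]{BMS26}
E.~Bayer-Fluckiger, S.~Muller and M.~Sch\"utt,
\textit{Dynamical degrees of automorphisms of non-projective hyperk\"ahler
manifolds.} arXiv:2610.14243.

\bibitem[BT20]{BT20}
E.~Bayer-Fluckiger and L.~Taelman,
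\textit{Automorphisms of even unimodular lattices and equivariant Witt groups.}
J. Eur. Math. Soc. \textbf{22} (2020), 3467--3490.

\bibitem[GM02]{GM02}
B.H.~Gross and C.T.~McMullen,
\textit{Automorphisms of even unimodular lattices and unramified Salem numbers.}
J. Algebra \textbf{257} (2002), 265--290.

\bibitem[Ha79]{Ha79}
A.J.~Hahn,
\textit{Unipotent elements and the spinor norms of Wall and Zassenhaus.}
Arch. Math. \textbf{32} (1979), 114--122.

\bibitem[Hu16]{Hu16}
D.~Huybrechts,
Lectures on K3 Surfaces.
Cambridge University Press, Cambridge, 2016.

\bibitem[Mc02]{Mc02}
C.T.~McMullen,
\textit{Dynamics on K3 surfaces: Salem numbers and Siegel disks.}
J. Reine Angew. Math. \textbf{545} (2002), 201--233.

\bibitem[Mc11]{Mc11}
C.T.~McMullen,
\textit{K3 surfaces, entropy and glue.}
J. Reine Angew. Math. \textbf{658} (2011), 1--25.

\bibitem[Mi69]{Mi69}
J.~Milnor,
\textit{On isometries of inner product spaces.}
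Invent. Math. \textbf{8} (1969), 83--97.

\bibitem[MH73]{MH73}
J.~Milnor and D.~Husemoller,
Symmetric Bilinear Forms.
Springer-Verlag, Berlin, 1973.

\bibitem[OM73]{OM73}
O.T.~O'Meara,
Introduction to Quadratic Forms.
Springer-Verlag, Berlin, 1973.

\bibitem[Se73]{Se73}
J.-P.~Serre,
A Course in Arithmetic.
Springer-Verlag, New York, 1973.

\bibitem[Ta23]{Ta23}
Y.~Takada,
\textit{Lattice isometries and K3 surface automorphisms: Salem numbers of degree
$20$.} arXiv:2210.12946, version of February 2023.

\bibitem[Ta24]{Ta24}
Y.~Takada,
\textit{Characteristic polynomials of isometries of even unimodular lattices.}
arXiv:2401.12620.

\bibitem[Tay92]{Tay92}
D.E.~Taylor,
The Geometry of the Classical Groups.
Heldermann Verlag, Berlin, 1992.

\bibitem[We64]{We64}
A.~Weil,
\textit{Sur certains groupes d'op\'erateurs unitaires.}
Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Za62]{Za62}
H.~Zassenhaus,
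\textit{On the spinor norm.}
Arch. Math. \textbf{13} (1962), 434--451.

\end{thebibliography}
\end{document}
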